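\documentclass[notitlepage]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{nota}{Notation}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{lrw}{The Li--Rojas--Wang Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{$\diamond$}
\renewcommand{\qed}{$\blacksquare$}

\begin{document}

\title{Counting Trinomial Curve Intersections from Below:\\
An $m\log\log m$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
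\maketitle

\begin{abstract}
We prove that, for every $m\geq 2$, a trinomial and an $m$-nomial in two
variables can have more than $\frac12 m\log_2\log_2 m$ non-degenerate common
roots in the positive quadrant. The best lower bound we know of in the
literature is $2m-1$, and Kushnirenko's conjectured value was $2m-2$. Our
systems have integer coefficients and integer exponents. The bound extends,
with an extra factor of $\lfloor n/2\rfloor$, to the $n$-variate systems
studied by Li, Rojas, and Wang. The proof degenerates the problem to sums of
$m$ exponentials, each switched on at its own time. We show that the largest
number of sign changes of such a sum is $\Omega(m\log\log m)$ and
$O(m\log m)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
By Descartes' Rule of Signs, each additional monomial term of a real
univariate polynomial buys at most one additional positive root. The simplest
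bivariate setting in which nothing so precise is known is that of an
$m$-nomial restricted to a trinomial curve. Li, Rojas, and Wang \cite{lrw}
settled the case $m=3$ and gave an exponential upper bound for general $m$.
Their bound has since been reduced to a cubic one, while the examples in the
literature gain just two roots per term.

Here we show that the number of roots per term can be as large as
$\frac12\log_2\log_2 m$. The roots come from cancellation, nested about
$\log_2\log_2 m$ levels deep. The same terms are reused at every level, and
each level contributes about $m/2$ roots.

\subsection{Main Results}
\label{sub:main}
We use the terminology of \cite{lrw}.

\begin{nota}
An {\bf $\pmb{m}$-nomial} is a sum of exactly $m$ terms
$c\,x_1^{a_1}\cdots x_n^{a_n}$ with nonzero real coefficients and distinct real
exponent vectors. A system $(f_1,\ldots,f_n)$ in $n$ variables has {\bf type}
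$(m_1,\ldots,m_n)$ if each $f_i$ is an $m_i$-nomial. We write $\R^n_+$ for the
open positive orthant, and call a root in $\R^n_+$ {\bf non-degenerate} if the
Jacobian determinant does not vanish there. \dia
\end{nota}

\begin{dfn}
Let $\cN'(m_1,\ldots,m_n)$ be the largest number of non-degenerate roots in
$\R^n_+$ of a system of type $(m_1,\ldots,m_n)$. Let $\cL'(n,m)$ be the
corresponding number for systems made of $n-1$ affine equations defining a line
in $\R^n$, together with one $m$-nomial. \dia
\end{dfn}

The numbers $\cN'(3,m)$ and $\cL'(n,m)$ are bounded from above in parts (a) and
(b) of \cite[Thm.\ 1]{lrw}. We bound them from below. Since non-degenerate
roots are isolated, our bounds apply to isolated roots as well.

\begin{thm}
\label{thm:main}
Let $m,n\geq 2$ and $j:=\lfloor\log_2\log_2 m\rfloor$. Then:
\begin{itemize}
\item[{\bf (a)}] We have
\[ \cN'(3,m)\ \geq\ \frac{m}{2}(j+2)-1\ >\ \frac{m}{2}\log_2\log_2 m, \]
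and $j+2$ can be replaced by $j+3$ when $m=2^{2^j}$. At least this many
non-degenerate positive roots occur for a system of the form
$(x^D+y-1,\ g(x,y))$, where $D$ is a positive integer and $g\in\Z[x,y]$ has
exactly $m$ terms.
\item[{\bf (b)}] We have
$\displaystyle \cL'(n,m)>\left\lfloor\frac n2\right\rfloor
\frac{m}{2}\log_2\log_2 m$.
\end{itemize}
\end{thm}

\begin{ex}
Part (a) gives $\cN'(3,16)\geq 39$ and $\cN'(3,256)\geq 767$, where the bound
$2m-1$ of \cite{gnr} gives $31$ and $511$. Our construction already passes
$2m-1$ at $m=8$, with $17$ roots (see Example \ref{ex:small}). \dia
\end{ex}

Kushnirenko conjectured that $\cN'(m_1,\ldots,m_n)=\prod_i(m_i-1)$. This is
false \cite{haas}, and \cite[Sec.\ 1.2]{lrw} asks whether a simple correction,
such as a factor exponential in $n$, would repair it. By placing copies of the
systems from part (a) in disjoint pairs of variables, we see how fast a
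correction factor must grow with the number of terms.

\begin{cor}
For even $n$, $m\geq 2$, and $(m_1,\ldots,m_n)=(3,m,\ldots,3,m)$, we have
\[ \cN'(m_1,\ldots,m_n)>\left(\frac{\log_2\log_2 m}{4}\right)^{n/2}\,
\prod^n_{i=1}(m_i-1). \quad\blacksquare \]
\end{cor}

Theorem \ref{thm:main} follows from a result on piecewise exponential sums. Let
$\one_I$ denote the indicator function of a set $I\subseteq\R$, and put
$H:=\one_{(0,\infty)}$.

\begin{dfn}
\label{dfn:sums}
An {\bf $\pmb{m}$-step sum} and a {\bf $\pmb{k}$-pulse sum} are respectively
expressions
\[ \sum^m_{i=1}c_ie^{a_iu}H(u-t_i) \qquad\text{and}\qquad
\sum^k_{i=1}c_ie^{a_iu}\one_{(s_i,t_i)}(u), \]
where all parameters are real and $s_i<t_i$. We call the $a_i$ the {\bf
exponents}, and the $s_i$ and $t_i$ the {\bf knots}. A function {\bf
alternates} at points $u_1<\cdots<u_r$ if its values there are nonzero and
consecutive values have opposite signs. For a sum $F$ of either kind,
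$\alt(F)$ is the largest $r$ such that $F$ alternates at $r$ points, none of
which is a knot. Finally, $\cS(m)$ (resp.\ $\cP(k)$) is the maximum of
$\alt(F)$ over all $m$-step sums (resp.\ $k$-pulse sums). \dia
\end{dfn}

Applying Descartes' Rule for real exponents between consecutive knots gives
$\cS(m)\leq\binom{m+1}{2}$. Also $\cP(k)\leq\cS(2k)$, so both maxima exist. We
determine $\cS(m)$ up to a logarithmic factor.

\begin{thm}
\label{thm:step}
Let $m\geq 2$ and $j:=\lfloor\log_2\log_2 m\rfloor$. Then
\[ \frac m2(j+2)\ \leq\ \cS(m)\ \leq\ m\lceil\log_2 m\rceil+2m-1. \]
If $m=2^{2^j}$ then $\cS(m)\geq\frac m2(j+3)$.
\end{thm}

\subsection{Related Results}
\label{sub:rel}
In our notation, the bounds that began this line of work read as follows.

\begin{lrw}
(See \cite[Thm.\ 1]{lrw}.) We have $\cN'(3,3)=5$, $\cN'(3,m)\leq 2^m-2$, and
$\cL'(n,m)\leq n+n^2+\cdots+n^{m-1}$. \qed
\end{lrw}

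Koiran, Portier, and Tavenas \cite{kpt} used Wronskians to obtain
$\cN'(3,m)\leq\frac23m^3+5m$ and $\cL'(n,m)=O(nm^3)$. After a refinement by
M\"uller and Regensburger \cite{mr}, El Hilany and Tavenas \cite{et} reached
\[ \cN'(3,m)\leq \tfrac13m^3-\tfrac32m^2+\tfrac{25}{6}m-3. \]
For the local version of the problem, Mousseau \cite{mousseau} has shown that
an isolated root, with nonzero coordinates, of a polynomial system of type
$(3,m)$ has multiplicity at most $(m-1)(m+2)/2$.

As for lower bounds, Haas \cite{haas} found a pair of trinomials with $5$
positive roots. The closest predecessor of Theorem \ref{thm:main} is due to
Gomez, Niles, and Rojas \cite{gnr}, who constructed systems of type $(3,m)$
with $2m-1$ positive roots for all $m\geq 3$. Bihan \cite{bihan} and Wang and
Wang \cite{ww} have recently built systems with $n+k+1$ monomials in total and
$\binom{n+k}{n}$ positive roots. Those results do not restrict any equation to
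be a trinomial.

The exponent $D$ in Theorem \ref{thm:main} is essential. Avenda\~no
\cite{avendano} proved that a bivariate polynomial with $m$ terms has at most
$6m-4$ real roots on any line where it does not vanish identically.

Cancellation is essential to our construction as well. Suppose a $k$-pulse sum
alternates at $r$ points, and that at each of them one term outweighs all the
others together. Then $r$ is at most the number of pieces in the upper envelope
of the $k$ line segments $\{(u,\log|c_i|+a_iu)\;|\;s_i<u<t_i\}$. By Hart and
Sharir \cite{hs}, that number is $O(k\alpha(k))$, where $\alpha$ is the inverse
Ackermann function. This is of smaller order than $k\log\log k$. Our recursion
does share a general feature with the construction of complicated envelopes by
Wiernik and Sharir \cite{ws}: both combine many copies of two smaller
configurations.

\subsection{Organization of the Proofs and Limits of the Method}
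Section \ref{sec:cut} deduces part (a) of Theorem \ref{thm:main} from Theorem
\ref{thm:step}. As in \cite[Sec.\ 3]{lrw}, we work with univariate functions
$\sum_i c_ix^{\alpha_i}(1-x)^{b_i}$, and we show that every step sum is a limit
of these. Section \ref{sec:double} contains the main construction. It rests on
two devices: (A) a product whose terms can run two pulse sums at different
times, and (B) a splitting of each term into two, which creates new sign
changes in between. Section \ref{sec:fold} proves part (b) of Theorem
\ref{thm:main}, and Section \ref{sec:upper} proves the upper bound of Theorem
\ref{thm:step}.

We do not determine the order of growth of $\cN'(3,m)$, and we do not improve
its cubic upper bound. In particular, we leave open whether
$\cN'(3,m)=O(m^2)$. The upper bound of Theorem \ref{thm:step} concerns step
sums only. It shows that a lower bound for $\cN'(3,m)$ growing faster than
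$m\log m$ cannot come from the degeneration used here.

\section{Cut-Offs: Reducing Part (a) of Theorem \ref{thm:main} to Theorem
\ref{thm:step}}
\label{sec:cut}
We begin with some normalizations that will be used repeatedly.

\begin{rem}
\label{rem:stable}
Let $F$ be a step sum or a pulse sum. For real $c\neq 0$, $\lambda$, and
$\tau$, the function $ce^{\lambda u}F(u-\tau)$ is a sum of the same kind and
size, with the same value of $\alt$. Also, if $F$ alternates at finitely many
points that are not knots, then it still does so after any sufficiently small
change of its coefficients, exponents, and knots. \dia
\end{rem}

\begin{lemma}
\label{lemma:cut}
For every $m\geq 1$ there are $c_1,\ldots,c_m\in\Q\setminus\{0\}$, distinct
positive rationals $\alpha_1,\ldots,\alpha_m$, and positive integers
$b_1,\ldots,b_m$ such that
\[ f(x):=\sum^m_{i=1}c_ix^{\alpha_i}(1-x)^{b_i} \]
alternates at $\cS(m)$ points of the interval $(0,1)$.
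\end{lemma}

\noindent
{\bf Proof:} Let $F(u)=\sum_ic_ie^{a_iu}H(u-t_i)$ alternate at non-knots
$u_1<\cdots<u_r$, where $r=\cS(m)$. By Remark \ref{rem:stable} we may assume
that all the $t_i$ and $u_q$ are positive, that the $c_i$ are nonzero
rationals, and that the $a_i$ are distinct negative rationals. For a positive
integer $N$, put $\alpha_i:=-a_i/N$ and $b_i:=\lceil e^{Nt_i}\rceil$. For $u>0$
we then have
\[ f(e^{-Nu})=\sum^m_{i=1}c_ie^{a_iu}\,(1-e^{-Nu})^{b_i}
\qquad\text{and}\qquad
1-b_ie^{-Nu}\leq(1-e^{-Nu})^{b_i}\leq\exp(-b_ie^{-Nu}). \]
As $N\to\infty$, the number $b_ie^{-Nu}$ tends to $0$ if $u>t_i$, and to
$\infty$ if $u<t_i$. So $(1-e^{-Nu})^{b_i}\to H(u-t_i)$ for positive
$u\neq t_i$, and thus $f(e^{-Nu_q})\to F(u_q)$ for every $q$. For large $N$,
the function $f$ therefore alternates at $e^{-Nu_r}<\cdots<e^{-Nu_1}$. \qed

\medskip
Passing from sign changes to simple roots is routine.

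\begin{prop}
\label{prop:simple}
Let $w_1,\ldots,w_m$ be positive real analytic functions on an open interval,
and let $h=\sum_ic_iw_i$. Suppose there are $Z\geq 1$ compact subintervals,
with disjoint interiors, such that $h$ has opposite nonzero signs at the two
ends of each. Then $c_1$ can be replaced by a nearby nonzero rational number so
that $h$ has at least $Z$ simple roots.
\end{prop}

\noindent
{\bf Proof:} Write $h/w_1=c_1+\phi$, where $\phi$ does not depend on $c_1$. The
function $\phi$ is analytic and non-constant, so it has finitely many critical
values on the union of the subintervals. Choose the new $c_1$ close enough to
the old one to keep the signs at the endpoints, and so that $-c_1$ is not one
of these critical values. Each subinterval then has a simple root of $h$ in its
interior. \qed

\medskip
\noindent
{\bf Proof of Part (a) of Theorem \ref{thm:main}:} By Lemma \ref{lemma:cut} and
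Proposition \ref{prop:simple}, there is an $f$ of the form given in Lemma
\ref{lemma:cut} with at least $\cS(m)-1$ simple roots in $(0,1)$. After
multiplying $f$ by an integer we may assume that all $c_i\in\Z$. Let $D$ be a
common denominator of the $\alpha_i$, and put
\[ g(x,y):=\sum^m_{i=1}c_ix^{D\alpha_i}y^{b_i}\in\Z[x,y]. \]
This polynomial has exactly $m$ terms, because the $\alpha_i$ are distinct. We
have $g(x,1-x^D)=f(x^D)$, and on the curve $y=1-x^D$ the Jacobian determinant
of $(x^D+y-1,\,g)$ equals $-\frac{d}{dx}f(x^D)$. So each simple root
$\xi\in(0,1)$ of $f$ yields a non-degenerate root
$(\xi^{1/D},1-\xi)\in\R^2_+$. Hence
\begin{equation}
\label{eqn:transfer}
\cN'(3,m)\geq\cS(m)-1.
\end{equation}
The lower bounds of Theorem \ref{thm:step} now give the result, since
$\frac m2(j+2)-1\geq\frac m2(j+1)>\frac m2\log_2\log_2m$. \qed

\section{Products and Splitting: Proving the Lower Bounds of Theorem
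\ref{thm:step}}
\label{sec:double}
Our first lemma says that the small remainder left by nearly cancelling $n$
exponentials can be given any signs at $2n$ points.

\begin{lemma}
\label{lemma:split}
Let $w_\nu(u)=\gamma_\nu e^{a_\nu u}$ for $1\leq\nu\leq n$, with the
$\gamma_\nu$ nonzero and the $a_\nu$ distinct. Let $v_1<\cdots<v_{2n}$ be real,
and let $\sigma_1,\ldots,\sigma_{2n}\in\{\pm1\}$. Then there are affine
functions $\ell_1,\ldots,\ell_n$ such that, with
$w^\eps_\nu(u):=w_\nu(u)e^{\eps\ell_\nu(u)}$, the function
\[ \sum^n_{\nu=1}(w^\eps_\nu-w_\nu) \]
has sign $\sigma_q$ at $v_q$, for all $q$ and all sufficiently small $\eps>0$.
\end{lemma}

\noindent
Note that $w^\eps_\nu$ is again a constant multiple of a single exponential.

\medskip
\noindent
{\bf Proof:} We first recall why a sum $\sum^n_{\nu=1}\ell_\nu w_\nu$, with
affine $\ell_\nu$ not all zero, has at most $2n-1$ real roots. This is clear if
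$\ell_1=\cdots=\ell_{n-1}=0$. Otherwise, divide by $w_n$ and differentiate
twice. For $a\neq0$ the operator $(\frac{d}{du}+a)^2$ is invertible on affine
functions, so we obtain a sum of the same form with $n-1$ exponents and affine
coefficients not all zero. Rolle's Theorem and induction give the claim.

It follows that evaluating $\sum_\nu\ell_\nu w_\nu$ at $v_1,\ldots,v_{2n}$
defines an injective linear map $\R^{2n}\to\R^{2n}$, which is therefore
surjective. Choose the $\ell_\nu$ so that the value at $v_q$ is $\sigma_q$ for
all $q$. Then $\sum_\nu(w^\eps_\nu-w_\nu)(v_q)=\eps\sigma_q+O(\eps^2)$. \qed

\medskip
Next we find a single family of exponentials that serves, up to signs, as the
terms of two highly alternating pulse sums, one far to the left of the other.

\begin{lemma}
\label{lemma:product}
Let $k,l\geq1$. There are functions $w_\nu(u)=\gamma_\nu e^{\lambda_\nu u}$,
bounded open intervals $I_\nu\subset(-\infty,-1)$ and
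$J_\nu\subset(1,\infty)$, and signs $\delta_\nu,\delta'_\nu\in\{\pm1\}$, for
$kl$ indices $\nu$, with the following properties. The $\gamma_\nu$ are
nonzero, the $\lambda_\nu$ are distinct, and the pulse sums
\[ L:=\sum_\nu\delta_\nu w_\nu\one_{I_\nu}\qquad\text{and}\qquad
R:=\sum_\nu\delta'_\nu w_\nu\one_{J_\nu} \]
satisfy $\alt(L)\geq l\,\cP(k)$ and $\alt(R)\geq k\,\cP(l)$.
\end{lemma}

\noindent
{\bf Proof:} Choose pulse sums
\[ P(u)=\sum^k_{i=1}c_ie^{a_iu}\one_{U_i}(u)\qquad\text{and}\qquad
Q(u)=\sum^l_{j=1}d_je^{b_ju}\one_{V_j}(u) \]
with $\alt(P)=\cP(k)$ and $\alt(Q)=\cP(l)$. By Remark \ref{rem:stable} we may
assume that all coefficients are nonzero, that $a_i>0>b_j$ for all $i$ and $j$,
and that the $kl$ numbers $a_i+b_j$ are distinct. In particular the $a_i$ are
distinct, and so are the $b_j$. Fix $C$ such that all knots of $P$ and $Q$ lie
in $[-C,C]$. Then choose $T>0$ so large that the $k+l$ intervals
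\[ Tb_j+[-C,C]\qquad\text{and}\qquad Ta_i+[-C,C] \]
are pairwise disjoint, with the former contained in $(-\infty,-1)$ and the
latter in $(1,\infty)$.

For $\nu=(i,j)$, put $I_{ij}:=Tb_j+U_i$, \ $J_{ij}:=Ta_i+V_j$, and
\[ w_{ij}(u):=c_id_j\exp\bigl((a_i+b_j)u-Ta_ib_j\bigr). \]
This function factors in two ways:
\[ w_{ij}(u)\ =\ d_je^{b_ju}\cdot c_ie^{a_i(u-Tb_j)}
\ =\ c_ie^{a_iu}\cdot d_je^{b_j(u-Ta_i)}. \]
Consequently,
\begin{equation}
\label{eqn:rows}
\sum^k_{i=1}w_{ij}(u)\one_{I_{ij}}(u)=d_je^{b_ju}P(u-Tb_j)
\quad\text{and}\quad
\sum^l_{j=1}w_{ij}(u)\one_{J_{ij}}(u)=c_ie^{a_iu}Q(u-Ta_i).
\end{equation}
For each $j$, the first sum in (\ref{eqn:rows}) has its knots in $Tb_j+[-C,C]$,
vanishes outside this interval, and alternates at $\cP(k)$ non-knots inside it.
These $l$ intervals are disjoint. Going through them from left to right, we can
multiply each sum by $\pm1$ so that the $l$ alternating sequences join into
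one. Taking $\delta_{ij}$ to be the sign chosen for the index $j$, we get
$\alt(L)\geq l\,\cP(k)$. The second sum in (\ref{eqn:rows}) gives the signs
$\delta'_{ij}$ and the bound for $R$ in the same way. \qed

\medskip
In the sum $L+R$, each $w_\nu$ occurs on two short intervals. We can obtain the
same function as a difference of two long pulses which cancel in the middle.
This does not change the number of pulses, and it lets us apply Lemma
\ref{lemma:split} there.

\begin{prop}
\label{prop:rec}
For all $k,l\geq1$ we have:
\begin{enumerate}
\item $\cP(k+l)\geq\cP(k)+\cP(l)$.
\item $\cP(2kl)\geq l\,\cP(k)+k\,\cP(l)+2kl$.
\item $\cS(2k)\geq\cP(k)+2k$.
\end{enumerate}
\end{prop}

\noindent
{\bf Proof:} For (1), translate an extremal $l$-pulse sum far to the right of
an extremal $k$-pulse sum. Then add or subtract it, so that the two alternating
sequences join.

For (2), use the notation of Lemma \ref{lemma:product}. Label the endpoints of
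$I_\nu$ as $s_\nu,s'_\nu$, and those of $J_\nu$ as $t_\nu,t'_\nu$, choosing the
orders so that
\[ \delta_\nu\one_{I_\nu}(u)=H(u-s_\nu)-H(u-s'_\nu)\qquad\text{and}\qquad
\delta'_\nu\one_{J_\nu}(u)=H(u-t'_\nu)-H(u-t_\nu) \]
away from these endpoints. Since $s_\nu,s'_\nu\leq-1$ and
$t_\nu,t'_\nu\geq1$, adding the two identities gives, again away from the
endpoints,
\begin{equation}
\label{eqn:long}
\delta_\nu\one_{I_\nu}+\delta'_\nu\one_{J_\nu}
=\one_{(s_\nu,t_\nu)}-\one_{(s'_\nu,t'_\nu)}.
\end{equation}

Fix $l\,\cP(k)$ non-knots at which $L$ alternates, and $k\,\cP(l)$ non-knots at
which $R$ alternates. They lie in $(-\infty,-1)$ and $(1,\infty)$ respectively.
We are free to replace $L$ by $-L$ or $R$ by $-R$ at the outset. So we may
assume that $L$ is positive at the last of its points and that $R$ is negative
at the first of its points. Apply Lemma \ref{lemma:split} with $n=kl$, any
points $v_1<\cdots<v_{2kl}$ in $(-1,1)$, and $\sigma_q=(-1)^q$. Consider the
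$2kl$-pulse sum
\[ G_\eps:=\sum_\nu\left(w^\eps_\nu\,\one_{(s_\nu,t_\nu)}
-w_\nu\,\one_{(s'_\nu,t'_\nu)}\right). \]
Its knots are those of $L$ and $R$. Away from the knots, (\ref{eqn:long}) gives
\[ G_\eps=L+R+\sum_\nu(w^\eps_\nu-w_\nu)\one_{(s_\nu,t_\nu)}. \]
The last sum tends to $0$ pointwise as $\eps\to0$. So for small $\eps>0$, the
function $G_\eps$ has the sign of $L$ at the points chosen for $L$, and the
sign of $R$ at the points chosen for $R$. On $(-1,1)$ we have $L=R=0$ and
$G_\eps=\sum_\nu(w^\eps_\nu-w_\nu)$, so the signs at $v_1,\ldots,v_{2kl}$ are
$-,+,\ldots,-,+$. The three sequences thus join into one alternating sequence
of length $l\,\cP(k)+2kl+k\,\cP(l)$. This proves (2).

For (3), let $P=\sum^k_{i=1}w_i\one_{(s_i,t_i)}$ alternate at $\cP(k)$
non-knots, where $w_i(u)=c_ie^{a_iu}$. By Remark \ref{rem:stable} we may assume
that the $c_i$ are nonzero, that the $a_i$ are distinct, and that $P$ is
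positive at the last of these points. Apply Lemma \ref{lemma:split} with $2k$
points to the right of all the knots, and with $\sigma_q=(-1)^q$. The $2k$-step
sum
\[ \sum^k_{i=1}\bigl(w^\eps_i(u)H(u-s_i)-w_i(u)H(u-t_i)\bigr) \]
tends to $P(u)$ at every non-knot as $\eps\to0$. To the right of all the knots
it equals $\sum_i(w^\eps_i-w_i)$. For small $\eps>0$ it therefore alternates at
$\cP(k)+2k$ non-knots. \qed

\begin{ex}
\label{ex:small}
Clearly $\cP(1)=1$, so assertion (2) gives $\cP(2)\geq4$. Explicitly, the sum
$e^u\one_{(-3,2)}-\one_{(-2,3)}$ has signs $+,-,+,-$ at
$u=-\frac52,-1,1,\frac52$. Taking $(k,l)=(2,1)$ and $(k,l)=(2,2)$ then gives
$\cP(4)\geq10$ and $\cP(8)\geq24$. By assertion (3) and inequality
(\ref{eqn:transfer}), we get $\cN'(3,8)\geq17$ and $\cN'(3,16)\geq39$. \dia
\end{ex}

\noindent
{\bf Proof of the Lower Bounds of Theorem \ref{thm:step}:} Put
$k_i:=2^{2^i-1}$, so that $k_0=1$ and $k_{i+1}=2k_i^2$. Assertion (2) of
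Proposition \ref{prop:rec}, with $k=l=k_i$, says that
\[ \frac{\cP(k_{i+1})}{k_{i+1}}\geq\frac{\cP(k_i)}{k_i}+1. \]
Since $\cP(1)=1$, we obtain $\cP(k_i)\geq(i+1)k_i$ for all $i\geq0$. If
$m=2^{2^j}=2k_j$, assertion (3) now gives $\cS(m)\geq(j+3)k_j=\frac m2(j+3)$.

For general $m$, set $\cP(0):=0$. We claim that for all integers $k,d\geq0$,
\begin{equation}
\label{eqn:radix}
\cP(k)\geq\sum^d_{i=0}k_i\left\lfloor\frac{k}{k_i}\right\rfloor.
\end{equation}
For $d=0$ this says $\cP(k)\geq k$, which follows from assertion (1). For
$d\geq1$, write $k=qk_d+r$ with $0\leq r<k_d$. Assertion (1) and induction on
$d$ give
\[ \cP(k)\geq q\,\cP(k_d)+\cP(r)\geq
(d+1)qk_d+\sum^{d-1}_{i=0}k_i\left\lfloor\frac{r}{k_i}\right\rfloor. \]
This equals the right side of (\ref{eqn:radix}), because $k_i$ divides $k_d$
for $i\leq d$.

Now take $k:=\lfloor m/2\rfloor$ and $d:=j$. Since $m\geq2^{2^j}$, we have
$k\geq k_j$. Also $k_0+\cdots+k_{j-1}\leq k_j-1$, as the summands are distinct
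powers of $2$ less than $k_j$. So (\ref{eqn:radix}) yields
\[ \cP(k)\geq k_j+\sum^{j-1}_{i=0}(k-k_i+1)\geq jk+j+1. \]
The function $\cS$ is non-decreasing, since Definition \ref{dfn:sums} allows
zero coefficients. By assertion (3) and $k\geq\frac{m-1}2$, we conclude that
\[ \cS(m)\geq\cS(2k)\geq(j+2)k+j+1\geq\frac m2(j+2)+\frac j2
\geq\frac m2(j+2). \quad\blacksquare \]

\section{Folding the Line: The Proof of Part (b) of Theorem \ref{thm:main}}
\label{sec:fold}
We will compose the function from Lemma \ref{lemma:cut} with a rational map
that runs back and forth across $(0,1)$. Each pass costs two affine factors.

\begin{lemma}
\label{lemma:fold}
Let $p\geq1$ and $0<\eta<\frac12$. There are positive numbers
$\rho_2,\ldots,\rho_{2p}$, a number $T>1$, and a rational function
$X:(0,\infty)\to(0,1)$ such that:
\begin{enumerate}
\item Each of $X(t)$ and $1-X(t)$ is a positive constant times a product of
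integer powers of $t,t+\rho_2,\ldots,t+\rho_{2p}$. The exponent of $t$ is $1$
in $X$ and $0$ in $1-X$.
\item For integers $0\leq q\leq p$, we have $X(T^q)<\eta$ if $q$ is even, and
$X(T^q)>1-\eta$ if $q$ is odd.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:} With $i$ ranging over $\{1,\ldots,p-1\}$, put
\[ A(t):=T^{-1/2}\,t\prod_{i\text{ even}}\left(1+\frac t{T^i}\right)^2,\qquad
B(t):=\prod_{i\text{ odd}}\left(1+\frac t{T^i}\right)^2,\qquad
X:=\frac{A}{A+B}. \]
The polynomial $A+B$ has degree $p$ and positive leading coefficient. Its sign
is $+1$ at $t=0$, is $(-1)^i$ at $t=-T^i$, and is $(-1)^p$ near $-\infty$. So
it has $p$ negative roots. Let $\rho_2,\ldots,\rho_{2p}$ consist of
$T,\ldots,T^{p-1}$ and the absolute values of these roots. Since
$1-X=B/(A+B)$, assertion (1) follows.

For $0\leq q\leq p$, the ratio $A(T^q)/B(T^q)$ is asymptotic, as $T\to\infty$,
to a positive constant times $T^{e_q}$, where
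\[ e_q:=-\tfrac12+q+2\sum_{1\leq i<q}(-1)^i(q-i). \]
We have $e_0=-\frac12$ and $e_{q+1}-e_q=1+2\sum^q_{i=1}(-1)^i=(-1)^q$. Thus
$e_q=-\frac12$ for even $q$ and $e_q=\frac12$ for odd $q$. So assertion (2)
holds for large $T$. \qed

\medskip
\noindent
{\bf Proof of Part (b) of Theorem \ref{thm:main}:} Let $f$ be as in Lemma
\ref{lemma:cut}, alternating at $\xi_1<\cdots<\xi_r$, where $r=\cS(m)$. Apply
Lemma \ref{lemma:fold} with $p:=\lfloor n/2\rfloor$ and with $\eta$ so small
that all the $\xi_i$ lie in $(\eta,1-\eta)$. If $n$ is odd, also set
$\rho_n:=1$. By assertion (1),
\[ h(t):=f(X(t))=g(t,t+\rho_2,\ldots,t+\rho_n) \]
for an $n$-variate $m$-nomial $g$. Its exponent vectors are indeed distinct,
because their first coordinates are the $\alpha_i$.

By assertion (2) and the Intermediate Value Theorem, each of the $p$ intervals
$(T^{q-1},T^q)$ contains an increasing sequence of points at which $X$ takes
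the values $\xi_1,\ldots,\xi_r$, in this order or in the reverse order. So $h$
changes sign on $p(r-1)$ compact intervals with disjoint interiors. By
Proposition \ref{prop:simple}, after a small change of one coefficient of $g$,
the function $h(t)=g(t,t+\rho_2,\ldots,t+\rho_n)$ has at least $p(r-1)$ simple
positive roots. Each of them gives a root in $\R^n_+$ of the system
\[ (x_2-x_1-\rho_2,\ \ldots,\ x_n-x_1-\rho_n,\ g), \]
at which the Jacobian determinant is $\pm h'(x_1)\neq0$. Therefore
$\cL'(n,m)\geq\lfloor n/2\rfloor(\cS(m)-1)$, and we have already seen that
$\cS(m)-1>\frac m2\log_2\log_2m$. \qed

\section{Reordered Derivatives: Proving the Upper Bound of Theorem
\ref{thm:step}}
\label{sec:upper}
Between consecutive knots we use the classical Budan--Fourier argument. At each
knot we reorder the differential operators, so that the new term is killed
first. Rearranging initial segments along a binary tree keeps the total cost at
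$O(m\log m)$. A similar device is known from offline list updating
\cite{munro}.

Fix distinct real numbers $a_1,\ldots,a_m$, and let $E$ be the span of the
functions $e^{a_iu}$. For $G\in E$ and an ordering
$\pi=(\pi(1),\ldots,\pi(m))$ of $\{1,\ldots,m\}$, put
\[ G^{\pi,0}:=G\qquad\text{and}\qquad
G^{\pi,q}:=\left(\frac d{du}-a_{\pi(q)}\right)G^{\pi,q-1}
\quad\text{for }1\leq q\leq m-1. \]
If none of these $m$ functions vanishes at $u$, let $V_\pi(G,u)$ be the number
of sign changes in the sequence $(G^{\pi,0}(u),\ldots,G^{\pi,m-1}(u))$.

\begin{lemma}
\label{lemma:bf}
Fix $\pi$ and real numbers $s<t$. For all $G\in E$ outside a set of measure
zero, $V_\pi(G,s)$ and $V_\pi(G,t)$ are defined, and $G$ has at most
$V_\pi(G,s)-V_\pi(G,t)$ roots in $(s,t)$.
\end{lemma}

\noindent
{\bf Proof:} For each $u$, the linear map
$G\mapsto(G^{\pi,q}(u))_{0\leq q<m}$ is triangular with nonzero diagonal in the
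basis $e^{a_{\pi(1)}u},\ldots,e^{a_{\pi(m)}u}$. So it is an isomorphism
$E\to\R^m$, depending smoothly on $u$. The set of $G$ for which two given
functions $G^{\pi,q}$ have a common real root is thus a smooth image of
$\R\times\R^{m-2}$, and has measure zero. We exclude these $G$, as well as the
finitely many hyperplanes where some $G^{\pi,q}$ vanishes at $s$ or $t$.

Now each $G^{\pi,q}$ has finitely many roots in $[s,t]$. The function
$G^{\pi,m-1}$ has none, being a nonzero multiple of one exponential. At a root
$u_0$ of $G^{\pi,q}$, the derivative of $G^{\pi,q}$ equals
$G^{\pi,q+1}(u_0)\neq0$. So as $u$ increases through $u_0$, the sequence loses
a sign change between positions $q$ and $q+1$. If $q\geq1$ it gains at most one
between positions $q-1$ and $q$, and nothing else changes. Hence $V_\pi(G,u)$
never increases, and it drops by one at every root of $G$. \qed

\medskip
\noindent
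{\bf Proof of the Upper Bound of Theorem \ref{thm:step}:} Let
$F(u)=\sum_ic_ie^{a_iu}H(u-t_i)$ alternate at $r$ non-knots. By Remark
\ref{rem:stable} we may assume that the $a_i$ are distinct and that
$t_1<\cdots<t_m$. Choose $t_{m+1}>t_m$ to the right of the $r$ points. Each of
these points then lies in some interval $(t_i,t_{i+1})$ with $1\leq i\leq m$,
on which $F$ agrees with $F_i:=\sum_{q\leq i}c_qe^{a_qu}\in E$.

Split $\{1,\ldots,m\}$ into two intervals whose sizes differ by at most one,
and continue recursively down to singletons. Call the resulting sets {\bf
blocks}. They form a binary tree of depth $\lceil\log_2m\rceil$. Define an
ordering $\pi_i$ as follows: start with $i$, climb from the leaf $\{i\}$ to the
root, and at each step append the elements of the sibling block in increasing
order.

For $i<m$, let $B_i$ be the smallest block containing both $i$ and $i+1$. Then
$\pi_i$ and $\pi_{i+1}$ each list $B_i$ in their first $|B_i|$ places, and they
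agree in all later places. Every block with more than one element equals $B_i$
for exactly one $i$, and blocks of equal depth are disjoint. So
\begin{equation}
\label{eqn:blocks}
\sum^{m-1}_{i=1}|B_i|\leq m\lceil\log_2m\rceil.
\end{equation}

Put $G_i:=F_i+\Delta$, where $\Delta\in E$ does not depend on $i$. For almost
all $\Delta$, the conclusion of Lemma \ref{lemma:bf} holds for $G_i$, $\pi_i$,
and $(t_i,t_{i+1})$, for every $i$. Choose such a $\Delta$ small enough to
preserve the signs at our $r$ points. If $Z_i$ is the number of roots of $G_i$
in $(t_i,t_{i+1})$, then
\[ r\leq\sum^m_{i=1}(Z_i+1)\qquad\text{and}\qquad
Z_i\leq V_{\pi_i}(G_i,t_i)-V_{\pi_i}(G_i,t_{i+1}). \]

The operators $\frac d{du}-a_q$ commute. So for $q\geq|B_i|$, the product of
the first $q$ of them is the same for $\pi_i$ and $\pi_{i+1}$. This product
kills $G_{i+1}-G_i=c_{i+1}e^{a_{i+1}u}$, because $i+1\in B_i$. Thus
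$G_i^{\pi_i,q}=G_{i+1}^{\pi_{i+1},q}$ for all $q\geq|B_i|$. The two sequences
differ in at most their first $|B_i|$ entries, which gives
\[ V_{\pi_{i+1}}(G_{i+1},t_{i+1})-V_{\pi_i}(G_i,t_{i+1})\leq|B_i|. \]
Adding the bounds on the $Z_i$ and using (\ref{eqn:blocks}), we get
\[ \sum^m_{i=1}Z_i\leq V_{\pi_1}(G_1,t_1)+\sum^{m-1}_{i=1}|B_i|
\leq m-1+m\lceil\log_2m\rceil. \]
Therefore $r\leq m\lceil\log_2m\rceil+2m-1$. \qed

\end{document}
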